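# An elementary proof of the classification of self-similar solutions to the fast diffusion equation with a weighted source

Claude

*Autonomous unpublished manuscript*

**Abstract.** Iagar and Sánchez classified the global and the blow-up self-similar solutions of $u_t=\Delta u^m+|x|^\sigma u^p$, $(N-2)_+/N\le m<1$, by analysing a compactified three-dimensional phase space. We give short proofs of both of their theorems, in all dimensions at once, using only calculus and basic existence, uniqueness and continuous dependence for ODEs. The same argument proves their conjecture that there is no blow-up profile for $\sigma>0$ and $1+\sigma(1-m)/2<p<p_s$, where $p_s$ is the Sobolev exponent.

## 1. Results

Throughout, $N\ge1$ and
$$
0<m<1,\qquad m\ge m_c=\frac{(N-2)_+}{N},\qquad \sigma>\max\{-2,-N\},\qquad p>p_L=1+\frac{\sigma(1-m)}2 .
$$
In particular $p>m$. Put $L=2(p-p_L)$ and
$$
\alpha=\frac{\sigma+2}{L},\qquad \beta=\frac{p-m}{L},\qquad p_F=m+\frac{\sigma+2}{N},\qquad p_s=\frac{m(N+2\sigma+2)}{N-2},
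$$
with $p_s=\infty$ if $N\le2$. The functions $t^{-\alpha}f(|x|t^{-\beta})$ and $(T-t)^{-\alpha}f(|x|(T-t)^{-\beta})$ solve $u_t=\Delta u^m+|x|^\sigma u^p$ when
$$
(f^m)''+\frac{N-1}{r}(f^m)'+\varepsilon(\alpha f+\beta rf')+r^\sigma f^p=0, \tag{1}
$$
with $\varepsilon=1$ (*forward*) and $\varepsilon=-1$ (*backward*) respectively. A *profile* is a continuous function $f\ge0$, $f\not\equiv0$, on $[0,\infty)$ that solves (1) with no Dirac mass at the origin. That is, $f^m\in C^1(0,\infty)$ and
$$
r^{N-1}(f^m)'+\varepsilon\beta r^Nf=\int_0^r\big[\varepsilon(N\beta-\alpha)f-\tau^\sigma f^p\big]\tau^{N-1}\,d\tau. \tag{2}
$$

A profile is *slow* if $f(r)\sim Kr^{-(\sigma+2)/(p-m)}$ as $r\to\infty$ for some $K>0$. It is *fast* if, as $r\to\infty$,
$$
f(r)\sim
\begin{cases}
\left[\dfrac{2m(mN-N+2)}{1-m}\right]^{1/(1-m)}r^{-2/(1-m)}, & m>m_c,\\[3mm]
\left[\dfrac{(N-2)^2}{N}\right]^{N/2}r^{-N}(\ln r)^{-N/2}, & m=m_c .
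\end{cases} \tag{3}
$$

**Theorem A (forward profiles).**

1. If $p\le p_F$, there is no profile.
2. If $p>p_F$, there is a slow profile with $f(0)=a$ for every small $a>0$.
3. If $p_F<p<p_s$, there is a fast profile.
4. If $p\ge p_s$, there is a profile with $f(0)=a$ for every $a>0$, and all profiles are slow.

**Theorem B (backward profiles).**

1. If $\sigma<0$ and $1<p<p_s$, there is a decreasing slow profile.
2. If $\sigma\ge0$ and $p_L<p\le p_s$, there is no profile, except for the constant $(p-1)^{-1/(p-1)}$ when $\sigma=0$.

**Behaviour at the origin.** We shall see that every profile has $a=f(0)>0$. Then (2) gives, as $r\to0$,
$$
-(f^m)'=\Big(\frac{\varepsilon\alpha a}{N}+o(1)\Big)r+\Big(\frac{a^p}{N+\sigma}+o(1)\Big)r^{\sigma+1}.
$$
Dividing by $f$ or $f^p$ and integrating, we obtain
$$
\begin{aligned}
f^{m-1}&=a^{m-1}+\tfrac{(1-m)\varepsilon\alpha}{2mN}\,r^2+o(r^2) &&(\sigma>0),\\
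f^{m-1}&=a^{m-1}+\tfrac{(1-m)(\varepsilon\alpha+a^{p-1})}{2mN}\,r^2+o(r^2) &&(\sigma=0),\\
f^{m-p}&=a^{m-p}+\tfrac{p-m}{m(N+\sigma)(\sigma+2)}\,r^{\sigma+2}+o(r^{\sigma+2}) &&(\sigma<0).
\end{aligned}
$$
These are the local expansions asserted in [1], where the coefficient for $\sigma=0$ has a misprinted power of $\alpha$.

### Previous work

For $m=1$, forward profiles were studied by Haraux and Weissler [7] and by Peletier, Terman and Weissler [8]. Backward profiles were studied by Giga and Kohn [9] and, with the weight, by Filippas and Tertikas [6]. For $m>m_c$, Qi [4] showed that $p_F$ is the Fujita exponent and constructed a global self-similar solution for $p>p_F$. See also [5] for $\sigma=0$.

The classification for $m_c\le m<1$ is due to Iagar and Sánchez [1]. Theorems A and B, with the expansions above, contain their Theorems 1.1 and 1.2. (Their non-existence statement for $\sigma=0$ tacitly excludes the constant.) For $\sigma>0$ they obtain non-existence when $p_F<p<p_s$, and when $N\ge4$ and $p_L<p<1+m\sigma/(N-2)$. Both ranges lie in $(p_L,p_s)$, and they conjecture non-existence on that whole interval.

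The proof in [1] is the only one I know, and the recent treatment of $m\ge1$ in [2] follows the same method. It analyses four finite equilibria and, on the Poincaré sphere, five more equilibria and an arc of them. It uses centre manifolds, Poincaré–Bendixson theory and lemmas from earlier papers such as [3]. Dimensions one and two are treated separately, and the logarithmic decay is derived formally, with the justification only indicated. Non-existence requires several barrier surfaces and expansions of invariant manifolds up to third order, partly by computer algebra.

### What is new

The proofs below use none of this machinery and no result from the cited papers.

- For Theorem A, a single threshold for $r^2f^{1-m}$ separates slow from fast decay (Proposition 3). Shooting then reduces to the connectedness of $[0,1]$.
- For Theorem B(2), the single identity (11) replaces the barrier surfaces and manifold expansions. It also proves the conjecture of [1] and covers the endpoint $p=p_s$.

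From [1] I keep the variables (6), up to constant factors, and the idea of shooting between the source-free and the stationary equation. The tangency computation in Section 4.1 is also theirs, and for $\sigma=0$ the set $\{H=0\}$ in Section 4.2 is one of their barriers. The Emden–Fowler energy (9) is classical. The flux $Q$ is also standard; it appears for instance in [10].

## 2. Set-up

Let
$$
k=\frac{\sigma+2}{p-m}=\frac\alpha\beta,\qquad \theta=\frac2{1-m},\qquad P(y)=my^2-(N-2)y,\qquad b=P'(k).
$$
The following facts are immediate from the definitions.

- $0<k<\theta$ and $\beta(1-m)(\theta-k)=1$.
- $m\theta=\theta-2$, so $P(\theta)=\theta(\theta-N)$.
- $\theta\ge N$, with equality exactly when $m=m_c$.
- $p>p_F$ if and only if $k<N$.
- $b=2mk-N+2$ has the sign of $p_s-p$.

### The shooting family

For $s\in[0,1]$, let $F=F_s$ solve $F(0)=1$ and
$$
Q:=\frac1m r^{N-1}(F^m)'+\varepsilon(1-s)r^NF=\int_0^r\big[\varepsilon(1-s)(N-k)F-s\tau^\sigma F^p\big]\tau^{N-1}\,d\tau. \tag{4}
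$$
For $0<s<1$, the substitution $f(r)=aF(\lambda r)$ turns (4) into (2), provided
$$
\beta a^{1-m}=m(1-s)\lambda^2,\qquad a^{p-m}=ms\lambda^{\sigma+2}.
$$
These relations give $a^{L/2}=\mathrm{const}\cdot s(1-s)^{-(\sigma+2)/2}$. So $s\mapsto a$ is an increasing bijection from $(0,1)$ onto $(0,\infty)$.

To solve (4), write $F=v_+^{1/m}$ and replace $F^m$ by $v$. Both $F$ and $F^p$ are locally Lipschitz in $v$. Solving (4) for $v'$ and integrating gives a fixed-point problem in $C[0,r_0]$ with Lipschitz constant $O(r_0^2+r_0^{\sigma+2})$. Hence there is a unique local solution, continuous in $s$, and
$$
-\frac{rF'}{F}=\frac{\varepsilon k(1-s)}{N}r^2(1+o(1))+\frac{s}{N+\sigma}r^{\sigma+2}(1+o(1)) \tag{5}
$$
as $r\to0$, uniformly in $s$. For $r>0$, (4) is a locally Lipschitz first-order system for $(v,Q)$. Uniqueness and continuous dependence therefore persist, also across $v=0$. The same uniqueness argument shows that a solution of (2) with $f(0)=0$ is identically zero.

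We consider $F$ on the maximal interval $[0,r_s)$ on which it exists and is positive. We call $F$ *global* if $r_s=\infty$. We say that $F$ *vanishes* if $r_s<\infty$ and $F(r_s)=0$. A bounded $F$ is global or vanishes.

If $F$ vanishes, then $v'(r_s)<0$, since otherwise $v=Q=0$ at $r_s$, contrary to uniqueness. So vanishing is an open condition on $s$, and a vanishing solution does not extend to a profile. Thus **the profiles are exactly the rescalings of the global $F_s$ with $0<s<1$.**

### Logarithmic variables

A dot denotes differentiation in $\eta=\ln r$. Put
$$
X=(1-s)r^2F^{1-m},\qquad Y=-\frac{rF'}F,\qquad Z=s\,(r^kF)^{p-m}. \tag{6}
$$
All three tend to $0$ as $r\to0$, and differentiating (4) gives
$$
\dot X=(1-m)(\theta-Y)X,\qquad \dot Z=(p-m)(k-Y)Z,\qquad \dot Y=P(Y)+Z+\varepsilon X(k-Y). \tag{7}
$$
If $Y$ is bounded, then $F$ is global. Also
$$
Q=r^{N-2}F^m(\varepsilon X-Y),\qquad \dot Q=r^{N-2}F^m\big[\varepsilon(N-k)X-Z\big]. \tag{8}
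$$

Finally let $w=(r^kF)^m$, so that $\dot w=m(k-Y)w$. Since $P(Y)=P(k)-b(k-Y)+m(k-Y)^2$, equation (7) gives
$$
\ddot w=(b-\varepsilon X)\dot w-V'(w),\qquad V(w)=\frac m2P(k)w^2+\frac{m^2s}{p+m}w^{(p+m)/m}.
$$
Hence the energy $E=\frac12\dot w^2+V(w)$ satisfies
$$
\dot E=(b-\varepsilon X)\dot w^2,\qquad E(-\infty)=0. \tag{9}
$$
Note that $\dot w>0$ near $\eta=-\infty$.

**Lemma 1 (slow decay).** *Let $s<1$. Suppose that $Y$ is bounded and that $(1+Z)/X$ is integrable near $\eta=+\infty$. Then $r^kF$ has a finite positive limit as $r\to\infty$.*

*Proof.* By (7),
$$
\frac{d}{d\eta}\Big(\ln(r^kF)-\frac{\varepsilon Y}{X}\Big)=\varepsilon\,\frac{NY-Y^2-Z}{X},
$$
which is integrable. By (7) again, $1/X$ and its derivative are both integrable, so $Y/X\to0$. Hence $\ln(r^kF)$ converges. ∎

## 3. Forward profiles

In this section $\varepsilon=1$, except in Lemma 4.

**Lemma 2.** *For all $s\in[0,1]$ we have $Y>0$ and $Z\le M:=2k(N+\sigma+2)$.*

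*Proof.* By (5), $Y>0$ near $r=0$. At a zero of $Y$ we would have $\dot Y=Z+kX>0$, so $Y$ stays positive.

Consider a maximal interval on which $Z>2Nk$. At its left end $Z=2Nk$. Where $Y\le k$ we have $\dot Y\ge Z-Nk\ge Z/2$, and therefore $\dot Z\le(\sigma+2)Z\le2(\sigma+2)\dot Y$. Where $Y\ge k$ we have $\dot Z\le0$. So $Z-2(\sigma+2)\min\{Y,k\}$ is nonincreasing on the interval, which gives $Z\le M$. ∎

In particular $F$ decreases, so it is global or vanishes. Fix $c\in(k,\theta)$. Then fix $R>0$, independent of $s$, so large that by (7) and Lemma 2
$$
\dot Y\le-1\qquad\text{whenever } X\ge R\text{ and } c\le Y\le\theta. \tag{10}
$$
Define two sets, both open in $[0,1]$ by continuous dependence:
$$
\mathcal S=\{s: X>R\text{ somewhere}\},\qquad \mathcal V=\{s:F_s\text{ vanishes}\}.
$$

**Proposition 3.**

*(a) If $s\in\mathcal S$, then $F$ is global, $Y$ is bounded, $X\to\infty$, and $r^kF$ has a finite positive limit. In particular $\mathcal S\cap\mathcal V=\emptyset$.*

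*(b) If $s<1$ and $s\notin\mathcal S\cup\mathcal V$, then*
$$
Y\to\theta,\qquad X\to X_*:=\frac{\theta(\theta-N)}{\theta-k},\qquad r^kF\to0 .
$$
*If moreover $s>0$, the corresponding profile is fast.*

*Proof.* (a) When $X$ first reaches $R$ we have $\dot X\ge0$, so $Y\le\theta$. Since $X$ increases while $Y<\theta$, (10) shows that $Y<\theta$ and $X>R$ from then on. So $F$ is global. By (10) again, $Y\le c$ for large $\eta$. Then $X$ grows exponentially in $\eta$, and Lemma 1 applies.

(b) Here $F$ is global and $X\le R$. Hence $F=O(r^{-\theta})$, so $r^kF\to0$ and $Z\to0$. Also $\dot Y\ge Y(mY-N-R)$. Since $Y$ does not blow up, it follows that $Y\le(N+R)/m$.

*Step 1: $X$ converges.* At a critical point of $X$ we have $Y=\theta$, and so
$$
\ddot X=-(1-m)X\dot Y=(1-m)X\big[(\theta-k)(X-X_*)-Z\big].
$$
Thus $X\le X_*+o(1)$ at local maxima and $X\ge X_*$ at local minima. If $X$ did not converge, its upper and lower limits would be approached along local maxima and minima. This would give $\limsup X\le X_*\le\liminf X$, a contradiction. So $X\to X_\infty\in[0,R]$.

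*Step 2: the limits.* Now $\dot Y=q(Y)+o(1)$, where $q(y)=P(y)+X_\infty(k-y)$. A level at which $q\ne0$ is eventually crossed in one direction only. Since $q$ has at most two zeros, $Y$ converges, and its limit $Y_\infty$ must be a zero of $q$.

As $X$ is bounded, (7) gives $Y_\infty\ge\theta$. If $Y_\infty>\theta$, then $X_\infty=0$ and $q(Y_\infty)=P(Y_\infty)>Y_\infty(\theta-N)\ge0$, which is impossible. So $Y_\infty=\theta$, and $q(\theta)=0$ means $X_\infty=X_*$.

*Step 3: the decay.* For the corresponding profile, $r^2f(r)^{1-m}$ is the value of $mX/\beta$ at radius $\lambda r$. It therefore tends to $mX_*/\beta=2m(\theta-N)$. For $m>m_c$ this is (3).

Let $m=m_c$. Then $\theta=N$, $X\to0$ and $Y\to N$. Also $Z/X\to0$, because its logarithmic derivative tends to $(p-m)(k-\theta)<0$. By (8) and $N-2=mN$, we have $-Q\sim N(r^NF)^m$. Hence
$$
G:=(1-s)(-Q/N)^{(1-m)/m}\sim X .
$$
By (8) again,
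$$
\frac d{d\eta}\frac1G=\frac{1-m}{m}\cdot\frac{(N-k)X-Z}{(Y-X)\,G}\longrightarrow\frac{(1-m)(N-k)}{mN}=\frac1{mN\beta}.
$$
So $X\sim mN\beta/\eta$, and $r^2f^{1-m}\sim m^2N/\ln r=(N-2)^2/(N\ln r)$. This is (3). ∎

The next lemma serves both theorems. Note that $F_1$ does not depend on $\varepsilon$.

**Lemma 4.**

*(a) Let $\varepsilon=\pm1$ and $s>0$, and suppose that $b-\varepsilon X>0$ everywhere. If $Y(\eta_0)=k$, then $\dot Y(\eta_0)>0$ and $F$ vanishes.*

*(b) If $s=1$ and $p<p_s$, then $Y$ reaches $k$, and so $F_1$ vanishes.*

*Proof.* (a) By (9), $E$ is positive and nondecreasing. So $V(w)>0$ at every critical point of $w$. On $(0,\infty)$, $V'$ changes sign at most once, from negative to positive, and $V(0)=0$. Hence at such a point $V'(w)>0$, and $V\le V(w)$ on $[0,w]$.

In particular $\ddot w=-mw\dot Y<0$ at every critical point of $w$. So $\dot Y(\eta_0)>0$, and $\dot w<0$ after $\eta_0$. For $\eta>\eta_0$ we get $\frac12\dot w^2\ge E(\eta)-E(\eta_0)$, and the right side is positive and nondecreasing. Therefore $w$ reaches $0$ at a finite $\eta$.

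(b) Here $X=0$ and $b>0$, so
$$
0<\frac{2E}{mw^2}=m(k-Y)^2+P(k)+\frac{2m}{p+m}Z=\frac d{d\eta}\Big(Y+\frac{b}{p-m}\ln Z\Big)-\frac{p-m}{p+m}Z .
$$
If $0<Y<k$ throughout, then $F$ is global and $Z$ is increasing. The inequality then forces $Y+\frac b{p-m}\ln Z\to\infty$, contradicting Lemma 2. ∎

**Proof of Theorem A.**

(1) Here $N\le k<\theta$. For $0<s<1$, (4) shows that $Q$ is negative and decreasing. By (8), case (a) of Proposition 3 would give $Q>0$ for large $r$, and case (b) would give $Q=O(r^{N-\theta})\to0$. So $F_s$ vanishes.

(2) Here $k<N$. For $s=0$, (4) gives $Q>0$, that is, $Y<X$. If $0\notin\mathcal S$, then $Y<R$, so $F_0$ is global. Proposition 3(b) then gives $\theta\le X_*$, which is false because $k<N$. So the open set $\mathcal S$ contains $0$, and hence all small $s$.

(3) We have $0\in\mathcal S$ by the proof of (2), and $1\in\mathcal V$ by Lemma 4(b). These disjoint open sets cannot cover $[0,1]$. Any $s$ outside both gives a fast profile by Proposition 3(b).

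(4) Here $b\le0$. For $0<s<1$, (9) shows that $E$ is negative and nonincreasing. Since $V(w)\le E$ and $V(0)=0$, the function $w$ cannot tend to $0$ as $r\to r_s$. This excludes both vanishing and case (b) of Proposition 3. So $(0,1)\subset\mathcal S$. ∎

## 4. Backward profiles

Now $\varepsilon=-1$ and $b\ge0$, so Lemma 4(a) applies for all $0<s<1$.

### 4.1. Proof of Theorem B(1)

Let $\sigma<0$ and $1<p<p_s$. By (5), $0<Y<k$ for small $r$, locally uniformly in $s\in(0,1]$. Let $\mathcal A_0$ and $\mathcal A_k$ be the sets of $s\in(0,1]$ for which $Y$ first leaves $(0,k)$ through $0$ and through $k$, respectively.

Both exits are transversal. At $k$ this is Lemma 4(a). If $Y=\dot Y=0$, then (7) gives $Z=kX$ and
$$
\ddot Y=(\sigma+2)Z-2kX=\sigma Z<0,
$$
which is impossible when $Y>0$ just before. So the disjoint sets $\mathcal A_0$ and $\mathcal A_k$ are open in $(0,1]$.

By Lemmas 2 and 4(b), $1\in\mathcal A_k$. By (5), we can fix $r_0$ so small that $Y<k$ on $(0,r_0]$ for all $s$, while $Y<0$ at $r_0$ for all small $s$. So $\mathcal A_0$ contains all small $s>0$.

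By connectedness, some $s\in(0,1)$ lies in neither set. For this $s$ we have $0<Y<k$ throughout, so $F$ is global and decreasing. Moreover $\dot X\ge X/\beta$, and
$$
\frac ZX=\frac{s}{1-s}r^\sigma F^{p-1}=O(e^{\sigma\eta}).
$$
Lemma 1 shows that the profile is slow. ∎

### 4.2. Proof of Theorem B(2)

Let $\sigma\ge0$ and $p_L<p\le p_s$, so that $p>1$. Suppose that $F$ is global for some $s\in(0,1)$. By Lemma 4(a), $Y<k$ everywhere. Hence $\dot X\ge X/\beta$ and $X\to\infty$.

*Step 1: an identity.* Put
$$
H=Z\,\frac d{d\eta}\Big(\frac YZ\Big)=\dot Y-(p-m)Y(k-Y)=Z-X(k-Y)+pY^2-(N+\sigma)Y .
$$
Differentiating the last expression gives
$$
\dot H=(k-Y)\big[(p-m)Z-2X+(1-m)XY\big]+(X+2pY-N-\sigma)\dot Y .
$$
Substitute $Z=H+X(k-Y)-pY^2+(N+\sigma)Y$ and $\dot Y=H+(p-m)Y(k-Y)$, and use $(p-m)k=\sigma+2$. The result is
$$
\dot H=\big[X+(p+m)Y-N+2\big]H+(k-Y)\big[\sigma X+(1-m)XY+p(p-m)Y^2\big]. \tag{11}
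$$
The last term is positive when $0<Y<k$. So, with the integrating factor
$$
\rho=r^{N-2}F^{p+m}\exp\Big(-\int_{-\infty}^\eta X\Big),
$$
the function $\rho H$ is strictly increasing wherever $Y>0$.

*Step 2: $F$ is nondecreasing.* Suppose that $(\eta_0,\eta_1)$ is a maximal interval on which $Y>0$. If $\eta_0$ is finite, then $H(\eta_0)=\dot Y(\eta_0)\ge0$. If $\eta_0=-\infty$, then $\rho H=O(r^N)\to0$ there, by (5) and (6). In both cases $\rho H$ is positive and increasing on the interval.

It follows that $\dot Y>H>0$ on the interval, so $\eta_1=\infty$. Since $F$ is then eventually decreasing and $X\to\infty$, we have $\rho\to0$. Hence $H\to\infty$ and $\dot Y\to\infty$, contradicting $Y<k$. So $Y\le0$ everywhere.

*Step 3: a nondecreasing profile $f$ is constant, and $\sigma=0$.* Let $J=r^{-N}\int_0^r\tau^{N-1+\sigma}f^p\,d\tau$. By (2),
$$
0\le\frac{(f^m)'}{r}=\beta f+(\alpha-N\beta)\,r^{-N}\!\int_0^rf\,\tau^{N-1}\,d\tau-J. \tag{12}
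$$
Hence $J\le Cf$ with $C=\beta+\alpha/N$. For $r\ge1$ this gives
$$
rJ'=r^\sigma f^p-NJ\ge (J/C)^p-NJ .
$$
Since $p>1$ and $J$ does not blow up at a finite radius, $J$ is bounded. But $NJ$ has the same limit as the nondecreasing function $r^\sigma f^p$. Therefore $\sigma=0$ and $f$ has a finite limit $A$.

By (12), $(f^m)'/r\to(\alpha A-A^p)/N$, and this limit is zero because $f$ is bounded. So $A^{p-1}=\alpha=1/(p-1)$ and $f^p\le\alpha f$. Now (1) gives, for large $r$,
$$
(f^m)''\ge\Big(\frac\beta m\,rf^{1-m}-\frac{N-1}r\Big)(f^m)'\ge0 .
$$
A bounded nondecreasing convex function on a half-line is constant. So $f=A$ for large $r$, and $f\equiv A$ by uniqueness. ∎
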